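\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ad}{\operatorname{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kod}{\varkappa}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
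\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Bimeromorphic selfmaps of non-K\"ahler varieties]{Finite groups of bimeromorphic selfmaps of non-K\"ahler varieties with pseudoeffective canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish the Jordan property for the group of bimeromorphic selfmaps of a compact complex variety with pseudoeffective canonical class that is fibered over a K\"ahler variety, with fibers which are K\"ahler or have dimension at most two. The variety itself need not be K\"ahler. In dimension three, any meromorphic fibration is enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large transformation group can often be understood through its finite subgroups. This paper is concerned with the following property.

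\begin{definition}[{cf. \cite[Definition~2.1]{Popov}}]
A group $\Gamma$ is \emph{Jordan} if each of its finite subgroups has a normal abelian subgroup whose index is bounded in terms of $\Gamma$ only. It is \emph{strongly Jordan} if, in addition, its finite subgroups can be generated by a bounded number of elements.
\end{definition}

Let $\Bim(X)$ be the group of bimeromorphic selfmaps of a compact complex variety $X$. This group is Jordan when $X$ is projective and not uniruled \cite{PS-Bir}. It is not Jordan for the product of $\PP^1$ and an elliptic curve \cite{Zarhin}, and up to bimeromorphic equivalence this is the only exception among surfaces \cite{PS-surfaces}. Our starting point is a result of Prokhorov and Shramov on threefolds.

\begin{theorem}[{\cite[Theorem~1.3]{PS}}]\label{theorem:PS}
If a compact K\"ahler threefold $X$ has Kodaira dimension $\kod(X)\ge 0$ and positive irregularity, then $\Bim(X)$ is Jordan.
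\end{theorem}

Golota \cite{Golota} removed the condition on the irregularity. He also proved the Jordan property in every dimension for K\"ahler varieties that have a quasi-minimal model; for recent progress on the existence of minimal models of K\"ahler varieties see \cite{HaconXie} and \cite{HuLiu}. Little is known once the K\"ahler assumption is dropped. Loginov \cite{Loginov} settled the case $\kod(X)\ge\dim(X)-2$, which says nothing about threefolds of Kodaira dimension zero. Bogomolov, Kurnosov, Kuznetsova, and Yasinsky \cite{BKKY} showed that the non-K\"ahler symplectic manifolds of Bogomolov and Guan have Jordan automorphism groups, and asked whether the same holds for bimeromorphic selfmaps.

Our aim is to extend Theorem~\ref{theorem:PS} to non-K\"ahler varieties of any dimension. Recall that \emph{Fujiki's class} $\cC$ consists of the varieties bimeromorphic to compact K\"ahler manifolds. We say that the canonical class $K_X$ is \emph{pseudoeffective} if the canonical bundle of a smooth model of $X$ has a singular Hermitian metric with semipositive curvature. This holds whenever $\kod(X)\ge 0$. In class $\cC$ it holds exactly for non-uniruled varieties \cite{Ou}.

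\begin{theorem}\label{theorem:main}
Let $X$ be a compact complex variety with pseudoeffective canonical class. Suppose that there is a dominant meromorphic map $X\dashrightarrow Z$ to a variety of class $\cC$ such that each irreducible component of a very general fiber either belongs to class $\cC$ or has dimension at most $2$. Then $\Bim(X)$ is strongly Jordan.
\end{theorem}

The base $Z$ may be uniruled, the map need not be equivariant, and nothing is required of the special fibers. Write $\ad(X)$ for the algebraic dimension of $X$.

\begin{corollary}\label{corollary:main}
Let $X$ be an $n$-dimensional compact complex manifold with pseudoeffective canonical class. Then $\Bim(X)$ is strongly Jordan in each of the following cases:
\begin{itemize}
\item[(i)] $X$ belongs to class $\cC$;
\item[(ii)] the image of the Albanese map of $X$ has dimension at least $n-2$;
\item[(iii)] $\ad(X)\ge n-2$;
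\item[(iv)] $X$ is a Bogomolov--Guan manifold in the sense of \cite{BKKY}.
\end{itemize}
\end{corollary}

Case (i) is the one accessible through minimal models, and we claim no novelty for its statement. For $n=3$, case (ii) is Theorem~\ref{theorem:PS} without the K\"ahler assumption, with positive irregularity read as $\Alb(X)\ne 0$. Case (iii) replaces the Kodaira dimension in Loginov's theorem by the algebraic dimension. Case (iv) answers the question of \cite{BKKY}. For threefolds we can also allow a non-K\"ahler base.

\begin{theorem}\label{theorem:threefolds}
Let $X$ be a three-dimensional compact complex variety with pseudoeffective canonical class, for instance with $\kod(X)\ge 0$. If $X$ has a dominant meromorphic map to a curve or a surface, then $\Bim(X)$ is strongly Jordan.
\end{theorem}

The first half of the proof of Theorem~\ref{theorem:main} needs no assumption on the fibers. It applies, for example, to the algebraic reduction of any variety with $\kod(X)\ge0$.

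\begin{theorem}\label{theorem:base}
Let $f\colon X\to Y$ be a surjective morphism of compact complex manifolds with connected fibers, where $K_X$ is pseudoeffective and $Y$ is K\"ahler. Let $\Gamma\subset\Bim(Y)$ be the group of selfmaps that lift to bimeromorphic selfmaps of $X$. Then there is a homomorphism $\Gamma\to\GL_b(\ZZ)$, for some $b$, whose kernel is contained in a compact Lie group $L\subset\Bim(Y)$. In particular, $\Gamma$ is strongly Jordan.
\end{theorem}

The paper is organized in the following way. Section~\ref{section:prelim} fixes conventions. In Section~\ref{section:divisors} we use singular volume forms to bound the degrees of selfmaps of the base; this takes the place of the Minimal Model Program. In Section~\ref{section:compact} we construct the group $L$ and prove Theorem~\ref{theorem:base}. Extensions of Jordan groups need not be Jordan, and in Section~\ref{section:fibrations} we control the relevant extension by means of fundamental groups. This requires a condition on the fibers, which is verified for K\"ahler manifolds in Section~\ref{section:Albanese} and for surfaces in Section~\ref{section:surfaces}. The remaining statements above are proved in Section~\ref{section:proof}.

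Several ideas are borrowed. The strategy of making a group act on an integral lattice through pseudoautomorphisms comes from \cite{PS-Bir}, \cite{PS}, and \cite{Golota}. The invariant measure is Tsuji's supercanonical volume form \cite{Tsuji}, cf. \cite[\S3]{FilipTosatti}. The multiplicities of Section~\ref{section:divisors} are a variant of those in Boucksom's divisorial Zariski decomposition \cite{Boucksom}. The use of cycles of bounded volume goes back to Fujiki and Lieberman \cite{Fujiki}, \cite{Lieberman}, and Section~\ref{section:Albanese} parallels Hanamura's results on projective varieties \cite{Hanamura}. Section~\ref{section:fibrations} adapts the method of Conner and Raymond for aspherical manifolds \cite{LeeRaymond}, which was applied to the Jordan property by Daura Serrano \cite{Daura}.

One would like to know that $\Bim(X)$ is Jordan for \emph{every} compact complex variety with $\kod(X)\ge 0$. We neither prove nor disprove this. In dimension three, our results leave open the varieties outside class $\cC$ that have no dominant meromorphic map to a curve or a surface.

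\section{Preliminaries}\label{section:prelim}

This section contains the conventions and the standard facts that we use.

A variety is an irreducible reduced complex space, and manifolds are connected. A \emph{very general} point is a point outside a countable union of proper closed analytic subsets. Meromorphic maps are understood in the sense of Remmert; thus the graph $\Gr(g)$ of a bimeromorphic map $g$ is proper over its source and its target.

For a bimeromorphic map $g$ of manifolds, the indeterminacy locus $\Ind(g)$ has codimension at least $2$. We write $\Reg(g)$ for the Zariski open set where $g$ is a local isomorphism. It is mapped isomorphically onto $\Reg(g^{-1})$, and a prime divisor is contracted by $g$ if and only if it is disjoint from $\Reg(g)$. A bimeromorphic map of manifolds, compact or not, induces an isomorphism of fundamental groups and lifts to the universal covers.

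A \emph{fibration} is a surjective morphism $f\colon X\to Y$ of compact complex manifolds with connected fibers. By $\Bim(X;f)$ we denote the group of all $g\in\Bim(X)$ such that $f\circ g=\bar g\circ f$ for some $\bar g\in\Bim(Y)$.

A group is strongly Jordan if and only if each of its finite subgroups has an abelian subgroup of bounded index with a bounded number of generators. Compact Lie groups are strongly Jordan by Jordan's theorem. By Minkowski's theorem the group $\GL_b(\ZZ)$ has \emph{bounded finite subgroups}, that is, the orders of its finite subgroups are bounded. A virtually polycyclic group has bounded finite subgroups, and all its subgroups can be generated by a bounded number of elements. Virtually polycyclic groups are closed under extensions.

\begin{theorem}[\cite{Wehrfritz}]\label{theorem:Wehrfritz}
If $\Pi$ is a virtually polycyclic group, then $\Out(\Pi)$ embeds into $\GL_b(\ZZ)$ for some $b$.
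\end{theorem}

Class $\cC$ is closed under taking products and subvarieties, and a variety that is finite or projective over a variety of class $\cC$ belongs to $\cC$; see \cite{Fujiki} and \cite{Varouchas}. This yields a well-known analog of the algebraic reduction.

\begin{lemma}\label{lemma:reduction}
Every compact complex variety has a smooth model $X$ with a fibration $f\colon X\to Y$ such that $Y$ is K\"ahler and every meromorphic map from $X$ to a variety of class $\cC$ factors through $f$. One has $\Bim(X;f)=\Bim(X)$, and $\kod(F)\le 0$ for a very general fiber $F$ of $f$.
\end{lemma}

\begin{proof}
Take a dominant meromorphic map to a variety of class $\cC$ of the largest possible dimension. Stein factorization and resolution turn it into a fibration $f$ with K\"ahler base. If $\alpha\colon X\dashrightarrow Z$ is a map to a variety of class $\cC$, then the image of $(f,\alpha)$ belongs to $\cC$, and so has dimension $\dim(Y)$. Hence $\alpha$ is constant on a general fiber of $f$ and factors through $f$. Applying this to $f\circ g^{\pm1}$ for $g\in\Bim(X)$, we get $g\in\Bim(X;f)$.

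At a very general point of $Y$, all the sheaves $\mathscr E_m=f_*\mathscr O_X(mK_X)$ are locally free and commute with base change. If the fiber over such a point has positive Kodaira dimension, then for some $m$ the map $X\dashrightarrow\PP(\mathscr E_m)$ is non-constant on a general fiber. Its image is projective over $Y$, so this is impossible.
\end{proof}

\section{Essential divisors}\label{section:divisors}

Here we show that the selfmaps of the base of a fibration are pseudoautomorphisms of a suitable open subset, and we estimate their degrees.

We normalize $dd^c$ by $dd^c\log|z|^2=[z=0]$. A function is \emph{quasi-psh} if it is locally the sum of a smooth function and a plurisubharmonic one that is not identically $-\infty$. A \emph{singular volume form} on a complex manifold is a measure $\nu$ that in local coordinates equals $e^{\varphi}$ times the Lebesgue measure, where the \emph{weight} $\varphi$ is quasi-psh. It has the same null sets as the Lebesgue measure, and the current $\Theta(\nu)=dd^c\varphi$ is globally defined. The class $K_X$ is pseudoeffective if and only if $\Theta(\nu)\ge0$ for some $\nu$.

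For a prime divisor $D$, let $\ord_D\varphi=\ord_D\nu\ge 0$ be the generic Lelong number of $dd^c\varphi$ along $D$. If $\theta$ is a smooth closed form on a compact manifold and $\Theta(\nu)+\theta\ge0$, then Siu's theorem \cite{Siu} gives
\begin{equation}\label{eq:Siu}
\Theta(\nu)+\theta\ge\sum_D\ord_D\nu\cdot[D],
\end{equation}
and $\ord_D\nu\ge1$ for only finitely many $D$.

If $g$ is a bimeromorphic map, then outside $\Ind(g)$ the form $g^*\nu$ has the weight
\begin{equation}\label{eq:weight}
\varphi\circ g+\log|\operatorname{Jac}(g)|^2.
\end{equation}
Plurisubharmonic functions extend across analytic sets of codimension at least $2$. Therefore the condition $\Theta(\nu)\ge0$ is preserved by bimeromorphic maps.

\begin{lemma}[{cf. \cite{Tsuji}}]\label{lemma:measure}
Let $X$ be a compact complex manifold with $K_X$ pseudoeffective. Then there is a $\Bim(X)$-invariant singular volume form $\mu$ on $X$ with $\Theta(\mu)\ge0$.
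\end{lemma}

\begin{proof}
The group $\Bim(X)$ permutes the singular volume forms $\nu$ of total mass $1$ with $\Theta(\nu)\ge0$. Their weights are locally uniformly bounded from above, by the mean value inequality for $e^\varphi$. Let $\mu$ be the upper semicontinuous regularization of their pointwise supremum. Its weights are plurisubharmonic, and $g^*\mu=\mu$ on $\Reg(g)$ for every $g\in\Bim(X)$.
\end{proof}

For the rest of the section, $f\colon X\to Y$ is a fibration, $K_X$ is pseudoeffective, and $\omega$ is a K\"ahler form on $Y$. For $\varepsilon>0$, let $\cP_\varepsilon$ be the set of singular volume forms $\nu$ on $X$ with $\Theta(\nu)\ge-\varepsilon f^*\omega$. For a prime divisor $D\subset X$ put
\[
\sigma_\varepsilon(D)=\inf_{\nu\in\cP_\varepsilon}\ord_D\nu,
\qquad
\sigma(D)=\sup_{\varepsilon>0}\sigma_\varepsilon(D)=\lim_{\varepsilon\to0}\sigma_\varepsilon(D).
\]
We call $D$ \emph{essential} if $\sigma(D)<1$. Since $\sigma(D)\le\ord_D\mu$, the numbers $\sigma(D)$ are finite, and all but finitely many prime divisors are essential.

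\begin{lemma}\label{lemma:essential}
Let $f'\colon X'\to Y'$ be a fibration over a manifold with a K\"ahler form $\omega'$. Let $g\colon X\dashrightarrow X'$ and $h\colon Y\dashrightarrow Y'$ be bimeromorphic maps with $f'\circ g=h\circ f$. If $D\subset X$ is essential, then $g$ does not contract $D$, and $g(D)$ is essential.
\end{lemma}

\begin{proof}
We use primes for the objects associated with $f'$. Write the closed positive current $(h^{-1})^*\omega$ as $\theta+dd^c\psi$, where $\theta$ is smooth and $\psi$ is quasi-psh on $Y'$. Choose $c>0$ with $\theta\le c\omega'$. For $\nu\in\cP_\varepsilon$ put
\[
\nu'=e^{\varepsilon\psi\circ f'}\,(g^{-1})^*\nu.
\]
On $X'\setminus\Ind(g^{-1})$ we have $f'^*\big((h^{-1})^*\omega\big)\ge(f\circ g^{-1})^*\omega$. Indeed, the left side is a positive current, the right side is a smooth form, and they agree on a dense Zariski open set. Thus outside $\Ind(g^{-1})$ we get
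\[
\Theta(\nu')\ge\varepsilon f'^*\big((h^{-1})^*\omega-\theta\big)-\varepsilon(f\circ g^{-1})^*\omega\ge-c\varepsilon f'^*\omega'.
\]
The weights extend across $\Ind(g^{-1})$, so $\nu'\in\cP'_{c\varepsilon}$. Furthermore,
\[
\ord_D(g^*\nu')=\ord_D\nu+\varepsilon c_D,\qquad c_D=\ord_D(\psi\circ f'\circ g).
\]
If $g$ contracts $D$, then the left side is at least $1$ by \eqref{eq:weight}. This gives $\sigma_\varepsilon(D)\ge1-\varepsilon c_D$ for all $\varepsilon$, contrary to $\sigma(D)<1$. Hence $g$ is a local isomorphism at a general point of $D$, and $\sigma'_{c\varepsilon}(g(D))\le\sigma_\varepsilon(D)+\varepsilon c_D$. Now let $\varepsilon$ tend to $0$.
\end{proof}

Call the fibration $f$ \emph{prepared} if no essential divisor is mapped to a subset of codimension at least $2$ in $Y$.

\begin{corollary}\label{corollary:prepared}
The fibration $f$ is bimeromorphic to a prepared fibration over a K\"ahler manifold.
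\end{corollary}

\begin{proof}
By the flattening theorem \cite{Hironaka}, there is a modification $Y'\to Y$, with $Y'$ a K\"ahler manifold, such that the main component $X_1$ of $X\times_YY'$ is equidimensional over $Y'$. Let $X'$ be a resolution of $X_1$. A divisor on $X'$ whose image in $Y'$ has codimension at least $2$ is contracted in $X_1$, and hence in $X$. It is not essential by Lemma~\ref{lemma:essential}.
\end{proof}

Assume from now on that $f$ is prepared, and let $\Gamma\subset\Bim(Y)$ be the image of $\Bim(X;f)$. Only finitely many prime divisors on $Y$ are not images of essential divisors. Denote them by $E_i$, and put
\[
E=\sum E_i,\qquad W=Y\setminus E.
\]
Since $f$ is prepared, no component of $f^{-1}(E)$ is essential.

\begin{lemma}\label{lemma:pseudo}
Every $h\in\Gamma$ restricts to an isomorphism between two open subsets of $W$ whose complements in $W$ are analytic of codimension at least $2$.
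\end{lemma}

\begin{proof}
Let $h=\bar g$. A prime divisor $P\subset Y$ that meets $W$ is the image of an essential divisor $D$. The map $h$ is holomorphic at a general point of $P$, so $h(P)=f(g(D))$. The divisor $g(D)$ is essential and $f$ is prepared. Hence $h(P)$ is a divisor, and it meets $W$. The same applies to $h^{-1}$.
\end{proof}

Removing an analytic set of codimension at least $2$ does not change the second cohomology. So $\Gamma$ acts on the finitely generated group $H^2(W,\ZZ)$. Factoring out the torsion, we obtain a homomorphism $\rho\colon\Gamma\to\GL_b(\ZZ)$. Its kernel is contained in the subgroup
\begin{equation}\label{eq:H}
H=\big\{h\in\Gamma\ \big|\ h^*\omega\text{ and }\omega\text{ have the same class in }H^2(W,\RR)\big\}.
\end{equation}
For $h\in\Bim(Y)$, let $\vol(h)$ be the volume of $\Gr(h)$ in the product metric on $Y\times Y$.

\begin{proposition}\label{proposition:degree}
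The function $\vol$ is bounded on $H$.
\end{proposition}

\begin{proof}
We may assume that $d=\dim(Y)>0$. Let $h\in H$. The kernel of the map $H^2(Y,\RR)\to H^2(W,\RR)$ is spanned by the classes of the $E_i$. By the $dd^c$-lemma,
\[
h^*\omega=\omega+\sum a_i[E_i]+dd^cu,
\]
where $a_i\in\RR$ and $u$ is a difference of quasi-psh functions. We first bound $a=\max a_i$ from above, assuming that $E\ne0$.

Let $D_j$ be the components of $f^*E$, and let $m$ be the largest of their multiplicities. Put $\delta=1/(4m)$. Choose $\varepsilon>0$ such that
\[
\sigma_\varepsilon(D_j)>\sigma(D_j)-\delta\quad\text{for all }j.
\]
These choices do not involve $h$. Suppose that $a\ge1/(m\varepsilon)$, and put $t=1/(2ma)\le\varepsilon/2$. Let $D$ be one of the $D_j$ that dominates a divisor $E_i$ with $a_i=a$. Choose $\nu\in\cP_{\varepsilon/2}$ with $\ord_D\nu<\sigma(D)+\delta$.

No $D_j$ is essential, so $\ord_{D_j}\nu\ge\sigma_\varepsilon(D_j)>1-\delta>1/2$. By \eqref{eq:Siu},
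\[
\Theta(\nu)\ge\frac12\sum[D_j]-\frac\varepsilon2f^*\omega.
\]
On the other hand,
\[
t\,dd^c(u\circ f)=tf^*\Big(h^*\omega-\omega-\sum a_i[E_i]\Big)\ge-\frac\varepsilon2f^*\omega-\frac12\sum[D_j].
\]
Adding these inequalities, we see that the measure $\nu'=e^{tu\circ f}\nu$ belongs to $\cP_\varepsilon$. The current $h^*\omega$ is smooth near a general point of $E_i$. Therefore
\[
\ord_D\nu'\le\ord_D\nu-ta<\sigma(D)+\delta-2\delta<\sigma_\varepsilon(D),
\]
which contradicts the definition of $\sigma_\varepsilon(D)$. Thus $a<1/(m\varepsilon)$.

Let $p$ and $q$ be the projections to $Y$ from a K\"ahler resolution of $\Gr(h)$, and put $\delta_k=\int p^*\omega^{d-k}\wedge q^*\omega^k$. Then $\delta_0=\int_Y\omega^d$, and we have just bounded
\[
\delta_1=\delta_0+\sum a_i\int_{E_i}\omega^{d-1}.
\]
The Khovanskii--Teissier inequalities $\delta_{k-1}\delta_{k+1}\le\delta_k^2$ (see \cite{Gromov}) give $\delta_k\le\delta_0(\delta_1/\delta_0)^k$. Finally, $d!\vol(h)=\sum_k\binom dk\delta_k$.
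\end{proof}

\section{Compact groups of selfmaps}\label{section:compact}

We now show that a bound on degrees and an invariant measure together produce a compact Lie group.

Let $Y$ be a compact K\"ahler manifold of dimension $d$, and let $\lambda$ be a finite measure on $Y$ with the same null sets as the Lebesgue measure. Let $\Bim(Y,\lambda)$ be the group of bimeromorphic selfmaps preserving $\lambda$. We give it the topology of convergence in measure. This is the strong operator topology of its faithful unitary representation on $L^2(Y,\lambda)$, so $\Bim(Y,\lambda)$ is a metrizable topological group.

We use Bishop's compactness theorem in the following form, see \cite{Fujiki} and \cite{Lieberman}. A sequence of effective $d$-cycles of bounded volume on $Y\times Y$ has a subsequence that converges in the Barlet space of cycles. Along a convergent sequence the homology class is eventually equal to that of the limit, and the supports converge in the Hausdorff metric. In particular, cycles of bounded volume have finitely many homology classes, and so finitely many volumes.

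\begin{lemma}\label{lemma:limit}
Let $k_j\in\Bim(Y,\lambda)$, and suppose that the cycles $\Gr(k_j)$ converge. Then $k_j$ converges to some $k\in\Bim(Y,\lambda)$, and the limit cycle is $\Gr(k)+T$ with $T\ge0$.
\end{lemma}

\begin{proof}
The limit cycle has degree $1$ over each factor. So it equals $\Gr(k)+T$, where $k$ is a meromorphic map and no component of the effective cycle $T$ dominates the first factor. The convergence of supports gives $k_j(y)\to k(y)$ for almost all $y$. Hence $k_*\lambda=\lambda$. Thus $k$ is dominant, and then its degree must be $1$.
\end{proof}

\begin{proposition}\label{proposition:compact}
Let $H\subset\Bim(Y,\lambda)$ be a subgroup on which $\vol$ is bounded, and let $L$ be its closure. Then the following assertions hold.
\begin{itemize}
\item[(i)] The group $L$ is compact, and $\vol$ attains its maximum on $L$. If $k_0$ is a maximum point and $k_j\to k_0$ in $L$, then $\Gr(k_j)\to\Gr(k_0)$.
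\item[(ii)] Put $Y_0=\Reg(k_0)$ for a maximum point $k_0$, and let $B\Subset Y_0$ be open. If $k_j\to1$ in $L$, then $k_j$ is holomorphic on $B$ for large $j$ and tends to the identity uniformly on $B$.
\item[(iii)] The group $L$ is a Lie group, and for a small neighborhood $N$ of $1$ in $L$ the action map $N\times B\to Y$ is smooth.
\end{itemize}
\end{proposition}

\begin{proof}
By Bishop's theorem and Lemma~\ref{lemma:limit}, the function $\vol$ is bounded on $L$, and $L$ is sequentially compact. Since $\vol$ takes finitely many values on $L$, it has a maximum point $k_0$. If $k_j\to k_0$, then any limit of a subsequence of $\Gr(k_j)$ has the form $\Gr(k_0)+T$ and has volume at most $\vol(k_0)$. So $T=0$, which proves (i).

To prove (ii), we may assume that $k_0(B)$ is relatively compact in a coordinate ball $B'\subset k_0(Y_0)$. By (i), the graphs of $k_0k_j$ converge to the graph of $k_0$. For large $j$, their parts over $B$ therefore lie in $B\times B'$. Bounded meromorphic functions are holomorphic, so $k_0k_j$ is holomorphic on $B$, and it converges uniformly to $k_0$. It remains to compose with $k_0^{-1}$.

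For (iii) we use the classical averaging arguments of H.~Cartan and Bochner--Montgomery. Let $B_1\Subset Y_0$ be the unit ball in a coordinate chart, and let $B_r$ be the concentric ball of radius $r$. By Cauchy's estimates there is $0<\eta<1/4$ with the following property: if $A\colon B_1\to\CC^d$ is holomorphic and $|A(z)-z|\le\eta$ on $B_1$, then $\|dA-\mathrm{id}\|\le1/2$ on $B_{1/2}$. In that case
\begin{equation}\label{eq:Lipschitz}
|A(z)-A(z')|\ge\tfrac12|z-z'|\quad\text{for }z,z'\in B_{1/2}.
\end{equation}
By (ii), there is a neighborhood $N$ of $1$ all of whose elements are such maps. Suppose that all powers of some $k$ lie in $N$. Then $A_n=\frac1n\sum_{j=0}^{n-1}k^j$ satisfies \eqref{eq:Lipschitz}, and for $z\in B_{1/4}$ we get
\[
\tfrac12|k(z)-z|\le|A_n(k(z))-A_n(z)|=\tfrac1n|k^n(z)-z|\le\tfrac\eta n
\]
for all $n$. Hence $k=1$. So the compact group $L$ has no small subgroups, and it is a Lie group by the Peter--Weyl theorem.

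Let $\chi\ge0$ be a smooth function on $L$ with Haar integral $1$ and with support close to the identity. Put $A(z)=\int_L\chi(l)\,l(z)\,dl$. Then $A$ is a holomorphic open embedding on $B_{1/2}$. For $k$ close to $1$ and $z\in B_{1/4}$, the expression
\[
A(k(z))=\int_L\chi(lk^{-1})\,l(z)\,dl
\]
is smooth in $(k,z)$. Hence so is $k(z)$. Finitely many balls such as $B_{1/4}$ cover $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:base}]
By Corollary~\ref{corollary:prepared} we may assume that $f$ is prepared. The group $\Gamma$ preserves the measure $\lambda=f_*\mu$, where $\mu$ is given by Lemma~\ref{lemma:measure}. By Propositions~\ref{proposition:degree} and~\ref{proposition:compact}, the closure $L$ of the group $H$ from \eqref{eq:H} is a compact Lie group. It contains the kernel of $\rho$. The last assertion follows from the theorems of Minkowski and Jordan.
\end{proof}

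We keep the notation of Proposition~\ref{proposition:compact}. Let $L^0$ be the identity component of $L$, and let $\mathfrak l$ be its Lie algebra. On a ball $B\Subset Y_0$, each $\xi\in\mathfrak l$ defines a holomorphic vector field. This field is non-zero if $\xi\ne0$, because a bimeromorphic map is determined by its restriction to $B$. Hence there are points $y_1,\dots,y_m\in B$, with $y_1$ prescribed, such that no non-zero $\xi$ vanishes at all of them. We call such a tuple \emph{separating}.

The action of $L$ on $Y$ is only meromorphic. The next lemma replaces $Y$ by a manifold, non-compact in general, on which $L^0$ acts holomorphically.

\begin{lemma}\label{lemma:V}
Let $B\Subset Y_0$ be a ball, and let $y\in B$. There are an open real ball $S$, a complex structure on $V=L^0\times S$ invariant under left translations, and an $L^0$-equivariant meromorphic map $\phi\colon V\dashrightarrow Y$ with the following property. For some open neighborhood $N$ of $1$ in $L^0$, the map $\phi$ restricts to a holomorphic submersion $N\times S\to B$ whose image contains $y$.
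\end{lemma}

\begin{proof}
Take a separating tuple $\mathbf y\in B^m$ with $y_1=y$. For the diagonal action, $\mathfrak l$ embeds into the tangent space of $B^m$ at $\mathbf y$. Let $S\subset B^m$ be a small embedded real ball through $\mathbf y$ whose tangent space is complementary to $\mathfrak l$. For small $N$ and $S$, the map $(n,s)\mapsto n(s)$ is a diffeomorphism of $N\times S$ onto an open subset of $B^m$. We may also assume that all elements of $NN^{-1}$ are holomorphic on $B$. For $k\in L^0$ define a chart
\[
c_k\colon kN\times S\to B^m,\qquad c_k(kn,s)=n(s).
\]
If $kN$ meets $k'N$, then $l=k'^{-1}k$ lies in $NN^{-1}$, and $c_{k'}=l\circ c_k$ on the overlap. So these charts define a left invariant complex structure on $V$. The same relation shows that the meromorphic maps $k\circ\mathrm{pr}_1\circ c_k$ agree on overlaps. They define $\phi$.
\end{proof}

\section{Equivariant fibrations and fundamental groups}\label{section:fibrations}

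The goal of this section is to pass from the base of a fibration to its total space.

Let $F$ be a compact complex manifold, let $R\subset\pi_1(F)$ be a characteristic subgroup, and let $\widehat F\to F$ be the Galois cover with group $\Lambda=\pi_1(F)/R$. The lifts to $\widehat F$ of all elements of $\Bim(F)$ form a group $\Bim_R(F)$, which is an extension of $\Bim(F)$ with kernel $\Lambda$.

\begin{definition}\label{definition:tame}
We call $F$ \emph{tame} if $R$ can be chosen so that $\Lambda$ is virtually polycyclic and the centralizer of $\Lambda$ in $\Bim_R(F)$ has bounded finite subgroups. We then denote by $\beta$ a bound for the orders of these finite subgroups.
\end{definition}

Tameness is a bimeromorphic invariant.

A proper morphism $p\colon\cX\to V$ of complex manifolds will be called \emph{almost smooth} if $V$ is covered by open sets $V_\alpha$ such that $p^{-1}(V_\alpha)$ is bimeromorphic over $V_\alpha$ to a proper surjective holomorphic submersion with connected fibers.

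\begin{lemma}\label{lemma:exact}
Let $p\colon\cX\to V$ be almost smooth, and let $F$ be its fiber over a regular value. If $\pi_2(V)=0$, then the sequence
\[
1\longrightarrow\pi_1(F)\longrightarrow\pi_1(\cX)\longrightarrow\pi_1(V)\longrightarrow1
\]
is exact.
\end{lemma}

\begin{proof}
Let $U'\subset U$ be contractible open subsets of some $V_\alpha$. Their preimages are connected, and the map $\pi_1(p^{-1}(U'))\to\pi_1(p^{-1}(U))$ is an isomorphism. Indeed, this holds for a proper submersion, and fundamental groups are bimeromorphic invariants. Taking for $U'$ a small ball around $p(F)$, we see that $\pi_1(F)\to\pi_1(p^{-1}(U))$ is an isomorphism whenever $U$ contains $p(F)$.

Choose a locally finite open cover of $V$ refining $\{V_\alpha\}$ whose non-empty finite intersections $U_I$ are all contractible. By \cite{Segal}, the space $\cX$ is homotopy equivalent to the homotopy colimit of the spaces $p^{-1}(U_I)$, and $V$ is homotopy equivalent to the nerve of the cover. Replace each $p^{-1}(U_I)$ by the classifying space of its fundamental groupoid. By van Kampen's theorem this does not change the fundamental group of the homotopy colimit. All maps in the new diagram are homotopy equivalences. By the lemma in the proof of Theorem~B in \cite[\S1]{Quillen}, the homotopy colimit of such a diagram is a quasi-fibration over the nerve. Its fiber is $K(\pi_1(F),1)$, and its long exact homotopy sequence gives the assertion.
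\end{proof}

\begin{proposition}\label{proposition:extension}
Let $p\colon\cX\to V$ be almost smooth, where $\pi_2(V)=0$ and $\pi_1(V)$ is virtually polycyclic. Let $F$ be a tame fiber over a regular value, with $R$ and $\beta$ as in Definition~\ref{definition:tame}. Put $\Pi=\pi_1(\cX)/R$. Let $G$ be a finite group of bimeromorphic selfmaps of $\cX$ that cover automorphisms of $V$. Suppose that the image of $G$ in $\Aut(V)$ is abelian with at most $r$ generators, and that the kernel acts faithfully on $F$ by bimeromorphic maps.

Then $G$ has an abelian subgroup whose index and number of generators are bounded in terms of $\beta$, $r$, and the isomorphism classes of $\Pi$ and $\pi_1(V)$.
\end{proposition}

\begin{proof}
In this proof, ``bounded'' refers to the data in the statement. By Lemma~\ref{lemma:exact}, the subgroup $R$ is normal in $\pi_1(\cX)$, and $\Pi$ is an extension of $\pi_1(V)$ with kernel $\Lambda$. Hence $\Pi$ is virtually polycyclic. Let $\widehat\cX\to\cX$ be the Galois cover with group $\Pi$. It maps to the universal cover $\widetilde V$ of $V$, and $\widehat F$ is one of the fibers.

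The outer action of $G$ on $\pi_1(\cX)$ preserves the kernel $\pi_1(F)$ of the map to $\pi_1(V)$, and so preserves $R$. Thus the lifts of the elements of $G$ to $\widehat\cX$ form an extension
\[
1\longrightarrow\Pi\longrightarrow\widehat G\longrightarrow G\longrightarrow1,
\]
and $\widehat G$ acts compatibly on $\widetilde V$. By Theorem~\ref{theorem:Wehrfritz}, the kernel $G_1$ of $G\to\Out(\Pi)$ has bounded index in $G$. The centralizer $C$ of $\Pi$ in $\widehat G$ is a central extension
\[
1\longrightarrow\mathrm Z(\Pi)\longrightarrow C\longrightarrow G_1\longrightarrow1,
\]
where $\mathrm Z(\Pi)$ is the center of $\Pi$. So $C$ is finitely generated and its center has finite index. By Schur's theorem the commutator subgroup $[C,C]$ is finite.

Let $C_1$ be the kernel of the action of $C$ on $V$, and let $C_0\subset C_1$ be the kernel of its action on $\widetilde V$. Then $C/C_1$ is abelian with at most $r$ generators, and $C_1/C_0$ embeds into $\pi_1(V)$. The group $C_0$ acts on $\widehat F$, and this action is faithful. Indeed, an element acting trivially on $\widehat F$ has trivial image in $G$ by assumption, so it is a deck transformation with a fixed point. Since $C_0$ commutes with $\Lambda$, its finite subgroups have order at most $\beta$.

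The finite group $[C,C]$ lies in $C_1$. Its image in $\pi_1(V)$ has bounded order, and so does its intersection with $C_0$. Hence the order of $[G_1,G_1]$ is bounded.

Next, $C_0$ is finitely generated and has finite commutator subgroup. So its torsion elements form a finite normal subgroup, of order at most $\beta$. The quotient is free abelian of rank at most that of $\mathrm Z(\Pi)$. Therefore each of the groups $C_0$, $C_1/C_0$, and $C/C_1$ has a bounded number of generators. It follows that $G_1$ is generated by a bounded number $s$ of elements.

Each of these generators has at most $|[G_1,G_1]|$ conjugates. So the center of $G_1$ has index at most $|[G_1,G_1]|^s$. By Schreier's bound, it has a bounded number of generators.
\end{proof}

\begin{theorem}\label{theorem:tame}
Let $f\colon X\to Y$ be a fibration, where $K_X$ is pseudoeffective and $Y$ is K\"ahler. If the fiber over almost every point of $Y$ is tame, then $\Bim(X;f)$ is strongly Jordan.
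\end{theorem}

\begin{proof}
We may assume that $f$ is prepared. Let $H\subset L$ be as in the proof of Theorem~\ref{theorem:base}, and let $\Delta\subset\Bim(X;f)$ be the preimage of $H\cap L^0$. The image of $\Delta$ is dense in $L^0$. By the theorems of Minkowski and Jordan, there is $r$ such that every finite subgroup of $\Bim(X;f)$ has a subgroup of bounded index which lies in $\Delta$ and whose image in $L^0$ is abelian with at most $r$ generators. So it is enough to take an arbitrary sequence $G_i\subset\Delta$ of finite groups of the latter kind, and to find abelian subgroups of the $G_i$ whose indices and numbers of generators are bounded independently of $i$.

Choose a regular value $y\in Y_0$ of $f$ with tame fiber $F$, such that the following holds. For each non-trivial $g\in\bigcup G_i$ with $\bar g=1$, the fiber $F$ meets $\Reg(g)$, and $g$ is not the identity on $F$. This is possible because each of these countably many elements excludes only a null set of points $y$; cf. \cite[Lemma~3.1]{PS}. Let $B\Subset Y_0$ be a ball around $y$ consisting of regular values, and apply Lemma~\ref{lemma:V}. The manifold $V$ is homotopy equivalent to the connected Lie group $L^0$. Hence $\pi_2(V)=0$, and $\pi_1(V)$ is a finitely generated abelian group.

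Consider the pairs $(v,x)\in V\times X$ such that $\phi$ is holomorphic at $v$ and $\phi(v)=f(x)$ is a regular value of $f$. They form a connected manifold, whose closure $\cX_0$ is an irreducible component of the analytic set
\[
\{(v,x)\mid(v,f(x))\in\Gr(\phi)\}.
\]
The projection $\cX_0\to V$ is proper. Over $N\times S$ it is the pull-back of $f^{-1}(B)\to B$, so there it is a submersion with connected fibers, one of which is $F$. Let $\cX\to\cX_0$ be a resolution that is an isomorphism over the smooth locus, and let $p\colon\cX\to V$ be the induced morphism.

The group $\Delta$ acts on $\cX$ by the bimeromorphic maps $(v,x)\mapsto(\bar gv,g(x))$, which cover automorphisms of $V$. Hence over each set $\bar gN\times S$ with $g\in\Delta$ the morphism $p$ is bimeromorphic to a proper submersion with connected fibers. These sets cover $V$, because the image of $\Delta$ is dense in $L^0$. So $p$ is almost smooth. Now Proposition~\ref{proposition:extension} applies to all the groups $G_i$ with the same data.
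\end{proof}

\section{Albanese map}\label{section:Albanese}

In this section we use the Albanese map to prove that K\"ahler fibers are tame.

Let $F$ be a compact K\"ahler manifold. Recall that $\Bim(F)$ acts on $\Alb(F)$ by affine automorphisms, and that the Albanese map $\alb\colon F\to\Alb(F)$ is equivariant; see \cite[\S5]{PS}.

\begin{proposition}\label{proposition:Albanese}
If $K_F$ is pseudoeffective, then the kernel of the action of $\Bim(F)$ on $\Alb(F)$ has bounded finite subgroups.
\end{proposition}

\begin{proof}
Apply Sections~\ref{section:divisors} and~\ref{section:compact} to the identity map of $F$, which is a prepared fibration. We get subgroups $H\subset L$ of $\Gamma=\Bim(F)$. Every finite subgroup of $\Bim(F)$ meets $H$ in a subgroup of bounded index. So it suffices to show that the closed subgroup
\[
L_1=\{k\in L\mid\alb\circ k=\alb\}
\]
is finite.

First we identify an open subset of $L$ with an open subset of the Barlet space. Let $k_0$ be a maximum point of $\vol$ on $L$, and let $\cZ$ be a small open neighborhood of $\Gr(k_0)$ in the Barlet space of $F\times F$. All cycles in $\cZ$ are homologous to $\Gr(k_0)$. They are reduced and irreducible, since by Bishop's theorem a limit of sums of two non-zero effective cycles is again such a sum. So they are graphs of elements of $\Bim(F)$. By Proposition~\ref{proposition:compact}(i), some of these elements lie in $H$. The condition \eqref{eq:H} depends only on the homology class of the graph, so all of them lie in $H$, and all of them are maximum points of $\vol$. By Lemma~\ref{lemma:limit} and Proposition~\ref{proposition:compact}(i), the map $\cZ\to L$ is a homeomorphism onto an open subset. Changing $k_0$ and shrinking $\cZ$, we may assume that $\cZ$ is a complex manifold. The universal cycle defines a meromorphic map
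\[
\cZ\times F\dashrightarrow F,\qquad(z,y)\mapsto z(y).
\]
It is holomorphic near $\{k_0\}\times\Reg(k_0)$, because it is locally bounded there.

Next we show that $L^0$ is a complex torus. Take a separating tuple $\mathbf y$ in a ball $B\Subset\Reg(k_0)$. The map $e(k)=k(\mathbf y)$ is a smooth embedding of a neighborhood of $1\in L$ into $F^m$. Near $\mathbf y$, its image is parameterized homeomorphically by the holomorphic map $z\mapsto e(k_0^{-1}z)$. An injective holomorphic map is an immersion on a dense set. So the tangent spaces of the image of $e$ are complex on a dense set, and by continuity everywhere near $\mathbf y$. Thus for $\xi\in\mathfrak l$ there is a unique $\xi'\in\mathfrak l$ with $\xi'(\mathbf y)=\sqrt{-1}\,\xi(\mathbf y)$. We may add any point of $B$ to the tuple, so $\xi'=\sqrt{-1}\,\xi$ on all of $B$. Therefore $\mathfrak l$ is a complex Lie algebra of vector fields, $L^0$ is a complex Lie group, and its local action on $B$ is holomorphic. Being compact and connected, $L^0$ is a complex torus. Since $e$ is now a holomorphic embedding, the map $z\mapsto k_0^{-1}z$ is biholomorphic near $k_0$. Hence the action map
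\[
\tau\colon L^0\times F\dashrightarrow F
\]
is meromorphic near $\{1\}\times F$, and by translation it is meromorphic everywhere.

Now let $\xi\in\mathfrak l$ be non-zero. We view it as a meromorphic vector field on $F$. It is $L^0$-invariant, since $L^0$ is commutative. Choose linear coordinates $t_1,\dots,t_s$ on $\mathfrak l$ with $\xi=\partial/\partial t_1$. Let $\gamma$ be the wedge product of all the forms $dt_i$ and $d\bar t_i$ on $L^0$ except $d\bar t_1$. The push-forward
\[
\zeta=(\mathrm{pr}_F)_*(\tau^*\omega\wedge\gamma)
\]
is a closed current of bidegree $(1,0)$ on $F$, that is, a holomorphic $1$-form. The current $\tau^*\omega$ is the pull-back of a smooth form by a meromorphic map, so it has integrable coefficients. By Fubini's theorem, for almost every $y\in F$ and every $v\in T^{1,0}_yF$ we have
\[
\zeta(v)=c\int_{L^0}\omega\big(k_*v,\overline{\xi(k(y))}\big)\,dk
\]
with a constant $c\ne0$. For $v=\xi(y)$ this is a non-zero multiple of $\int_{L^0}|\xi(k(y))|_\omega^2\,dk$, which is positive for almost every $y$. Thus $\zeta(\xi)\ne0$.

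Every holomorphic $1$-form on $F$ is pulled back from $\Alb(F)$. So $\xi$ does not lie in the Lie algebra of $L_1$. Hence the compact Lie group $L_1$ is finite.
\end{proof}

\begin{corollary}\label{corollary:Kahler-tame}
A manifold $F$ of class $\cC$ with pseudoeffective canonical class is tame.
\end{corollary}

\begin{proof}
We may assume that $F$ is K\"ahler. Let $R$ be the kernel of the map from $\pi_1(F)$ to $\Lambda=H_1(F,\ZZ)/\text{torsion}$. Then $\Alb(F)=\CC^q/\Lambda$, and $\Bim_R(F)$ acts on $\CC^q$ by affine maps. An element that commutes with $\Lambda$ acts by a translation. So a finite subgroup of the centralizer of $\Lambda$ acts trivially on $\CC^q$. Such a subgroup meets $\Lambda$ trivially, and therefore embeds into the kernel of the action of $\Bim(F)$ on $\Alb(F)$. Now apply Proposition~\ref{proposition:Albanese}.
\end{proof}

\section{Non-K\"ahler surfaces}\label{section:surfaces}

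It remains to check tameness for the non-K\"ahler surfaces that can occur as fibers. For the classification of surfaces we refer to \cite{BHPV}.

\begin{lemma}\label{lemma:aspherical}
An aspherical compact complex manifold $F$ with virtually polycyclic fundamental group is tame.
\end{lemma}

\begin{proof}
Take $R=1$. The group $\Lambda=\pi_1(F)$ is torsion free. So a finite subgroup $\Phi$ of its centralizer in $\Bim_R(F)$ embeds into $\Bim(F)$. Let $F'\to F$ be a smooth modification on which $\Phi$ acts biholomorphically, for instance an equivariant resolution of the image of the map $y\mapsto(g(y))_{g\in\Phi}$. The group $\Lambda\times\Phi$ acts properly on the universal cover $\widetilde{F'}$. Hence $\Lambda$ acts properly and freely on $\widetilde{F'}/\Phi$, and $\widetilde{F'}\to F'$ is the pull-back of a Galois $\Lambda$-cover of $F'/\Phi$. Since $F$ is a classifying space of $\Lambda$, the map $F'\to F$ factors through $F'/\Phi$ up to homotopy. Its degree is thus divisible by $|\Phi|$. This degree equals $1$, so $\Phi$ is trivial.
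\end{proof}

The classification contained in the next lemma is known, cf. \cite[\S3]{Teleman-survey}. We include a short argument.

\begin{lemma}\label{lemma:surface-tame}
Let $S$ be a minimal non-K\"ahler compact complex surface with $K_S$ pseudoeffective and $\kod(S)\le0$. Then $S$ is a primary or secondary Kodaira surface, or an Inoue surface. In particular, $S$ is tame.
\end{lemma}

\begin{proof}
If $\kod(S)=0$, then $S$ is a Kodaira surface. Otherwise $S$ is of class VII. Then its intersection form is negative definite and $K_S^2=-b_2(S)$. By adjunction and minimality, $K_S\cdot C\ge0$ for every curve $C\subset S$.

Let $\nu$ be a singular volume form with $\Theta(\nu)\ge0$, and let $\Theta(\nu)=\sum a_i[C_i]+T$ be the Siu decomposition. The Lelong numbers of $T$ vanish outside a countable set, so its class is nef by \cite[Corollary~6.4]{Demailly}. Therefore this class has non-negative square, and so it vanishes in $H^2(S,\RR)$. We obtain
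\[
-b_2(S)=K_S^2=\sum a_i\,K_S\cdot C_i\ge0.
\]
Thus $b_2(S)=0$, and $S$ is a Hopf or an Inoue surface by Bogomolov's theorem, see \cite{Teleman}.

Suppose that $S$ is a Hopf surface. The pull-back of $\nu$ to $\CC^2\setminus\{0\}$ extends to a singular volume form on $\CC^2$. It is invariant under a contraction to the origin, so every ball has zero mass, which is absurd.

Kodaira and Inoue surfaces are aspherical and have virtually polycyclic fundamental groups. So they are tame by Lemma~\ref{lemma:aspherical}.
\end{proof}

\section{Proof of the main results}\label{section:proof}

We can now put everything together.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Pass to a smooth model with the fibration $f\colon X\to Y$ of Lemma~\ref{lemma:reduction}. We may assume that the given map $X\to Z$ is holomorphic. It factors through $f$, so a very general fiber $F$ of $f$ is a subvariety of a very general fiber of $X\to Z$. Thus $F$ belongs to class $\cC$ or has dimension at most $2$. Moreover, $\kod(F)\le0$.

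By Fubini's theorem, the weights of the form $\mu$ from Lemma~\ref{lemma:measure} are not identically $-\infty$ on almost every fiber $F$. For such a smooth fiber the class $K_F=K_X|_F$ is pseudoeffective. Hence almost every fiber is tame, by Corollary~\ref{corollary:Kahler-tame} and Lemma~\ref{lemma:surface-tame}. By Theorem~\ref{theorem:tame}, the group $\Bim(X)=\Bim(X;f)$ is strongly Jordan.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:main}]
In cases (i), (ii), and (iii), apply Theorem~\ref{theorem:main} to the constant map, the Albanese map onto its image, and the algebraic reduction, respectively. A Bogomolov--Guan manifold has trivial canonical bundle, and its algebraic reduction is a map to a projective space whose general fibers are projective \cite{BKKY}. This gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:threefolds}]
By Theorem~\ref{theorem:main} we may assume that $X$ has no non-constant meromorphic map to a variety of class $\cC$. After Stein factorization and a change of models, we then have a fibration $f\colon X\to S$ over a minimal non-K\"ahler surface with $\ad(S)=0$. Such a surface is of class VII. It contains only finitely many curves, and $\Bim(S)=\Aut(S)$; see \cite{BHPV} and \cite{PS-surfaces}.

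Since $S$ is not covered by curves, the map $f\circ g$ contracts a general fiber of $f$ for every $g\in\Bim(X)$. Hence $\Bim(X)=\Bim(X;f)$. Let $D$ be the union of all curves on $S$. The critical values of $f$ lie in $D\cup\Sigma$ for a finite set $\Sigma$.

The smooth fibers of $f$ are curves of some genus $\mathrm g\ge1$, because $K_X$ is pseudoeffective. They are tame with uniform data. Namely, we take $R=1$ and $\beta=1$ if $\mathrm g=1$, and $R=\pi_1(F)$ and $\beta=84(\mathrm g-1)$ if $\mathrm g\ge2$.

Let $G\subset\Bim(X)$ be a finite subgroup, and let $\bar G$ be its image in $\Aut(S)$. The group $\Aut(S)$ is Jordan by \cite[Theorem~1.6]{PS-surfaces}. Finite abelian groups acting faithfully on a given compact manifold have a bounded number of generators \cite{MannSu}. So after passing to a subgroup of bounded index, we may assume that $\bar G$ is abelian with a bounded number of generators. We now find a $\bar G$-invariant aspherical open set $U\subset S\setminus D$ with virtually polycyclic fundamental group.

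Suppose that $b_2(S)=0$, and put $U=S\setminus D$. If $S$ is an Inoue surface, then $D$ is empty and $U=S$. If $S$ is a Hopf surface, then in suitable coordinates the preimage of $D$ in $\CC^2\setminus\{0\}$ consists of one or two coordinate axes, since $\ad(S)=0$; see \cite{Kodaira}. So $U$ is a free quotient of $\CC\times\CC^*$ or $\CC^*\times\CC^*$ by a virtually cyclic group. In both cases $U$ is as required.

Suppose that $b_2(S)>0$. Blowing up $\Aut(S)$-invariant finite sets, and modifying $X$ and $\Sigma$ accordingly, we may assume that $D$ has simple normal crossings. This is done independently of $G$. The topological Euler characteristic of $S$ equals $b_2(S)\ne0$. By \cite{Mundet}, a finite group acting smoothly on a closed oriented $4$-manifold with non-zero Euler characteristic has a subgroup of bounded index with a fixed point. So we may assume that $\bar G$ fixes a point $s$ and preserves each branch of $D$ at $s$. There are local coordinates at $s$ in which $\bar G$ acts diagonally and these branches are coordinate axes. Let $U$ be the complement of $D$ in a small bidisc around $s$. It is aspherical, and $\pi_1(U)$ is free abelian of rank at most $2$.

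In either case put $V=U\setminus\bar G\Sigma$. Removing finitely many points from a complex surface changes neither $\pi_1$ nor $\pi_2$. The map $f^{-1}(V)\to V$ is a proper submersion, and the kernel of $G\to\bar G$ acts faithfully on its general fiber. So Proposition~\ref{proposition:extension} applies. It remains to see that only finitely many groups $\Pi$ occur, up to isomorphism, as $G$ varies.

Removing smooth fibers does not change the fundamental group of the total space, so
\[
\Pi=\pi_1\big(f^{-1}(U\setminus\Sigma)\big)/R.
\]
If $b_2(S)=0$, this group does not depend on $G$. If $b_2(S)>0$, stratify $S$ by the points of $\Sigma\cup\operatorname{Sing}(D)$, the connected components of the rest of $D$, and the complement of $D\cup\Sigma$. Consider two nested sets $U'\subset U$ of the above shape, not necessarily invariant, whose centers lie in the same stratum. The inclusion induces an isomorphism of their fundamental groups, and hence of the corresponding groups $\Pi$, by Lemma~\ref{lemma:exact}. Therefore the isomorphism class of $\Pi$ depends only on the stratum containing $s$. There are finitely many strata, and this completes the proof.
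\end{proof}

\end{document}
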